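\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,bm,a4}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Rational points near non-degenerate curves]{The distribution of rational points near non-degenerate curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beresnevich, Vaughan, Velani and Zorin showed that the shifted rational points with denominators of size $Q$ lying within about $\psi/Q$ of a non-degenerate curve in $\R^n$ are ubiquitous as soon as $\psi\gg Q^{-3/(2n-1)}$. We give a short proof of their theorem, in full generality, from Minkowski's theorem on successive minima and Taylor's formula. The estimates of Kleinbock--Margulis and Bernik--Kleinbock--Margulis, on which earlier proofs rest, are replaced by the fact that certain dyadic intervals are pairwise disjoint.
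\end{abstract}

\maketitle

\section{Introduction and statement of results}

Our aim is to give a short and self-contained proof of the main theorem of Beresnevich, Vaughan, Velani and Zorin \cite{BVVZ} on rational points near curves. Beyond calculus and linear algebra, the proof uses only Minkowski's theorem on successive minima.

Let $\mathcal M$ be a curve in $\R^n$, where $n\ge2$. A volume heuristic suggests that
\begin{equation}\label{heur}
\#\Big\{(q,\vv p)\in\N\times\Z^n:\ q\le Q,\ \operatorname{dist}(\vv p/q,\mathcal M)\le \psi/Q\Big\}\gg\psi^{n-1}Q^2
\end{equation}
unless $\psi$ is very small. For non-degenerate planar curves this was proved in \cite{BDV,BZ}, and with an inhomogeneous shift in \cite{BVV}. Beresnevich \cite[Theorem~7.1]{Ber} obtained \eqref{heur} for analytic non-degenerate curves in any dimension in the range $Q^{-3/(2n-1)}\ll\psi<1$. The theorem of \cite{BVVZ} dispenses with analyticity, allows a shift, and shows that the points counted are well spread along the curve.

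As in \cite{KM}, a map $\vv f$ from an interval to $\R^n$ is \emph{$l$-non-degenerate at $x_0$} if it is $C^l$ near $x_0$ and $\vv f'(x_0),\dots,\vv f^{(l)}(x_0)$ span $\R^n$. This forces $l\ge n\ge2$. The map is \emph{non-degenerate at $x_0$} if such an $l$ exists.

\subsection{Results for rational points near curves}

We write $|E|$ for the Lebesgue measure of $E\subset\R$, $\|\cdot\|$ for the Euclidean norm of a vector or multivector, and $\|\cdot\|_\infty$ for the supremum norm. All intervals have positive length. The curve is taken in the form
$$
\vv f(x)=(x,\bm f(x)),\qquad \bm f=(f_1,\dots,f_{n-1}).
$$
For an interval $B$ and a shift $\bm\theta=(\lambda,\bm\gamma)\in\R\times\R^{n-1}$, put
$$
\cR(Q,\psi,B,\bm\theta):=\left\{(q,a,\vv b)\in\N\times\Z\times\Z^{n-1}:
\begin{array}{l}
\frac{a+\lambda}{q}\in B,\quad \tfrac12Q<q\le Q,\\[1ex]
\big\|q\bm f\big(\frac{a+\lambda}{q}\big)-\bm\gamma-\vv b\big\|_\infty<\psi
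\end{array}\right\}
$$
and
$$
\Delta(Q,\psi,B,\bm\theta,\rho):=\bigcup_{(q,a,\vv b)\in\cR(Q,\psi,B,\bm\theta)}\Big(\tfrac{a+\lambda}{q}-\rho,\ \tfrac{a+\lambda}{q}+\rho\Big).
$$
The following is \cite[Theorem~1.1]{BVVZ}, with the small addition that $C_0$ depends on the curve only through $n$ and $l$.

\begin{theorem}\label{main}
Let $\vv f(x)=(x,\bm f(x))$ be $l$-non-degenerate at $x_0$. There are an interval $\cU$ centred at $x_0$ and positive constants $C_0=C_0(n,l)$ and $K_0=K_0(n,\vv f,x_0)$ with the following property. To each interval $B\subset\cU$ there corresponds a number $Q_B=Q_B(n,\vv f,B)$ such that, whenever $\bm\theta\in\R^n$, $Q\ge Q_B$ and
\begin{equation}\label{range}
K_0Q^{-\frac3{2n-1}}\le\psi<1,
\end{equation}
one has
\begin{equation}\label{ubiq}
|\Delta(Q,\psi,B,\bm\theta,\rho)|\ge\tfrac12|B|,\qquad\text{where}\quad\rho=\frac{C_0}{\psi^{n-1}Q^2}.
\end{equation}
\end{theorem}

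Each point of $\cR$ contributes at most $2\rho$ to the measure of $\Delta$, which gives the counting estimate.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main},
$$
\#\cR(Q,\psi,B,\bm\theta)\ge\frac{|B|}{4C_0}\,\psi^{n-1}Q^2.
$$
\end{corollary}

\begin{remark}
The Khintchine--Jarn\'ik type theorem for divergence \cite[Theorem~1.2]{BVVZ} is an application of Theorem~\ref{main} through the theory of ubiquitous systems. We do not revisit that deduction.
\end{remark}

\subsection{Comparison with earlier proofs}

The proof in \cite{BVVZ} applies the quantitative non-divergence theorem of Kleinbock and Margulis \cite[Theorem~5.2]{KM}. Its hypotheses are checked in seven lemmas, which use Hodge duality and the theory of skew gradients due to Bernik, Kleinbock and Margulis \cite[\S4]{BKM}. The simplest later argument known to us is that of Beresnevich and Datta \cite{BD}, which also covers manifolds of higher dimension. Adapting an idea of Beresnevich and Yang \cite{BY}, they pass to the dual lattice and apply a sharpened form of \cite[Theorem~1.4]{BKM}. The sharpening requires a separate treatment of linear forms with large derivative, while the theorem being sharpened depends on skew gradients and on the induction over flags of sublattices from \cite{KM}. The related lower bounds in \cite{BD2,BDY,SST} also rest on \cite{BKM} or \cite{KM}.

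The proof below uses none of these estimates. It saves work in two places.

\begin{itemize}
\item Non-divergence is proved in one step, with no flags, induction or covering theorem (\S\ref{sec:nd}). We cover the exceptional set by dyadic intervals, each labelled by a rational subspace and each responsible for a small fraction of its own length. Intervals whose labels have equal dimension turn out to be disjoint.
\item That argument needs a sublevel set estimate at just one threshold, in place of the power law that defines $(C,\alpha)$-good functions. Such an estimate follows from a brief compactness argument (\S\ref{sec:good}).
\end{itemize}

The resulting non-divergence statement is weaker than that of \cite{KM}, but this costs nothing in Theorem~\ref{main}.

\begin{remark}
Several ingredients are borrowed, although we prove them here. Lemma~\ref{detect} is the linearisation and rounding argument of \cite[\S2]{BVVZ} in the dual form of \cite{BY,BD}. Inequality \eqref{submod} and the weights in \eqref{weights} come from Eskin, Margulis and Mozes \cite[\S5]{EMM}; see also Benoist and Quint \cite{BQ}, where they serve to show that a nearly extremal subspace is unique in its dimension. Stopping at a maximal interval on which a covolume is small goes back to Margulis and Dani, and is central to \cite{KM}. De Saxc\'e \cite{dS} has given another proof of the Kleinbock--Margulis estimate using the closely related Harder--Narasimhan filtration. The lemmas of \S\ref{sec:good} are weak forms of \cite[Corollary~3.5 and Proposition~4.1]{BKM}, and the idea of rescaling and comparing with Taylor polynomials is taken from that paper. Minors like those of \S\ref{sec:prop} are computed in \cite{BKM,BVVZ,BD2}. What we have not found in the literature is the disjointness argument of \S\ref{sec:nd}, and the short route to Theorem~\ref{main} that it opens.
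\end{remark}

\section{Detecting rational points near curves}

Coordinates in $\R^{n+1}$ are numbered $0,\dots,n$, and $\vv e_0,\dots,\vv e_n$ is the standard basis. For a lattice $\Lambda$, let $\delta(\Lambda)$ be the Euclidean length of its shortest non-zero vector. We use Minkowski's theorem on successive minima \cite[Chapter~VIII]{Cas} in the following form: \emph{a lattice of covolume $1$ in $\R^N$ contains $N$ linearly independent vectors the product of whose lengths is at most $N^{N/2}$.}

Given $X,Y>0$, consider the upper triangular matrix
\begin{equation}\label{h}
h(x):=\begin{pmatrix}
X&0&0\\
0&(XY^{n-1})^{-1}&0\\
0&0&Y\,\mathrm I_{n-1}
\end{pmatrix}
\begin{pmatrix}
1&x&\bm f(x)\\
0&1&\bm f'(x)\\
0&0&\mathrm I_{n-1}
\end{pmatrix}\in\SL_{n+1}(\R).
\end{equation}

\begin{lemma}\label{detect}
Let $0<\ve<1\le M$, and let $\bm f$ be $C^2$ on an interval $B$ with $\|\bm f''\|_\infty\le M$ there. Put
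\begin{equation}\label{constants}
L:=(n+1)^{n+1}\ve^{-1},\qquad C_0:=5L(2L)^n,\qquad K_0:=(MC_0^2)^{\frac1{2n-1}}.
\end{equation}
Let $Q$ and $\psi$ satisfy \eqref{range}, let $\rho$ be as in \eqref{ubiq}, and define $h$ using
$$
X:=\frac Q{5L},\qquad Y:=\frac{\psi}{2L}.
$$
If $(x-\rho,x+\rho)\subset B$ and $\delta(h(x)\Z^{n+1})\ge\ve$, then $x\in\Delta(Q,\psi,B,\bm\theta,\rho)$ for every $\bm\theta\in\R^n$.
\end{lemma}

\begin{proof}
Write $h=h(x)$ and $N=n+1$. By Minkowski's theorem there is a non-singular integer matrix $A$ such that the product of the lengths of the columns of $hA$ is at most $N^{N/2}$. Each column has length at least $\ve$. Hence, by Hadamard's inequality, each row of the adjugate matrix $\adj(hA)=\adj(A)h^{-1}$ has length at most $N^{N/2}/\ve$. Expand the row vector
$$
\vv z:=\tfrac34Q\,(1,\vv f(x))-(0,\bm\theta)
$$
in the basis formed by the rows of $\adj(A)$, and round the coefficients to integers. This produces $(q,a,\vv b)\in\Z^{n+1}$ such that
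$$
(q,a,\vv b)=\vv z+\vv t\,h,\qquad\|\vv t\|\le N\cdot N^{N/2}/\ve\le L.
$$
Coordinate $0$ of this identity reads $q=\frac34Q+t_0X$, so $\frac12Q<q<Q$. With $s:=t_1/(XY^{n-1})$, the remaining coordinates read
$$
a+\lambda=qx+s,\qquad \vv b+\bm\gamma=q\bm f(x)+s\bm f'(x)+Y(t_2,\dots,t_n).
$$
Thus $y:=(a+\lambda)/q$ satisfies
$$
|y-x|=\frac{|s|}q<\frac{2L}{QXY^{n-1}}=\rho,
$$
and in particular $y\in B$. By the choice of $K_0$, the lower bound in \eqref{range} is equivalent to
\begin{equation}\label{rho2}
MQ\rho^2\le\psi.
\end{equation}
Taylor's formula now gives
\begin{align*}
\|q\bm f(y)-\bm\gamma-\vv b\|_\infty&\le q\,\|\bm f(y)-\bm f(x)-(y-x)\bm f'(x)\|_\infty+LY\\
&<\tfrac12MQ\rho^2+\tfrac12\psi\le\psi.
\end{align*}
So $(q,a,\vv b)\in\cR(Q,\psi,B,\bm\theta)$, and the lemma follows.
\end{proof}

It remains to show that $h(x)\Z^{n+1}$ seldom has a short vector.

\begin{theorem}\label{measure}
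Let $\vv f$ be $l$-non-degenerate at $x_0$. There are a number $\ve=\ve(n,l)\in(0,1)$ and a compact interval $\cU$ centred at $x_0$, on which $\vv f$ is $C^l$, such that for each interval $B\subset\cU$ there is $X_B>0$ with
$$
\big|\{x\in B:\delta(h(x)\Z^{n+1})<\ve\}\big|\le\tfrac14|B|\qquad\text{for all $X\ge X_B$ and $0<Y\le1$.}
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} modulo Theorem~\ref{measure}]
Take $\cU$ and $\ve$ from Theorem~\ref{measure}, let $M\ge1$ bound $\|\bm f''\|_\infty$ on $\cU$, and define $L,C_0,K_0$ by \eqref{constants}. Let
$$
Q\ge Q_B:=\max\{5LX_B,\ 64|B|^{-2}\}.
$$
The parameters of Lemma~\ref{detect} then satisfy $X\ge X_B$ and $Y\le1$, so the condition $\delta(h(x)\Z^{n+1})\ge\ve$ fails on at most a quarter of $B$. By \eqref{rho2} we have $\rho\le Q^{-1/2}\le\frac18|B|$, so the condition $(x-\rho,x+\rho)\subset B$ also fails on at most a quarter of $B$. All other points of $B$ lie in $\Delta(Q,\psi,B,\bm\theta,\rho)$.
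\end{proof}

\section{Non-divergence via disjoint intervals}\label{sec:nd}

From now on $\kappa:=1/(8n)$. Given $0<\eta<1$, we call a continuous function $w$ on a compact interval $B$ \emph{$\eta$-good on $B$} if
\begin{equation}\label{good}
\Big|\Big\{x\in J:|w(x)|<\eta\sup_J|w|\Big\}\Big|\le\kappa|J|\qquad\text{for every interval }J\subset B.
\end{equation}
Constant multiples of an $\eta$-good function are $\eta$-good.

A subspace $V\subset\R^{n+1}$ is \emph{rational} if it is spanned by integer vectors, and an \emph{integer basis} of $V$ is a $\Z$-basis of $V\cap\Z^{n+1}$. Such a basis extends to an integer basis of any rational subspace containing $V$. For a map $h:B\to\SL_{n+1}(\R)$ and an integer basis $\vv u_1,\dots,\vv u_k$ of $V$, let
$$
d_V(x):=\|h(x)\vv u_1\we\dots\we h(x)\vv u_k\|.
$$
This is the covolume of $h(x)(V\cap\Z^{n+1})$ in its span. It equals $1$ when $V$ is $\{\vv0\}$ or $\R^{n+1}$. Any two rational subspaces satisfy
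\begin{equation}\label{submod}
d_{V\cap V'}\,d_{V+V'}\le d_V\,d_{V'}.
\end{equation}
Indeed, extend an integer basis of $V\cap V'$ to integer bases of $V$ and of $V'$. Apply $h(x)$, and write the exterior products of the three bases as $\vv u$, $\vv u\we\vv v$ and $\vv u\we\vv v'$. The union of the bases generates a subgroup of finite index in $(V+V')\cap\Z^{n+1}$, so $d_{V+V'}\le\|\vv u\we\vv v\we\vv v'\|$. None of these products changes if the factors of $\vv v$ and $\vv v'$ are replaced by their components orthogonal to $h(x)(V\cap V')$. The left side of \eqref{submod} is then at most $\|\vv u\|^2\|\vv v\|\|\vv v'\|$, which is the right side.

\begin{theorem}\label{nd}
Let $B$ be a compact interval, let $h:B\to\SL_{n+1}(\R)$ be continuous and let $0<\eta<1$. Suppose that, for every rational subspace $V$ with $1\le\dim V\le n$,
\begin{itemize}
\item[{\rm(i)}] $d_V$ is $\eta$-good on $B$, and
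\item[{\rm(ii)}] $\sup_Bd_V\ge1$.
\end{itemize}
Then the set $E:=\{x\in B:\delta(h(x)\Z^{n+1})<\eta^{2n+1}\}$ has measure at most $\frac14|B|$.
\end{theorem}

\begin{proof}
For a rational subspace $V$ of dimension $k\in\{0,\dots,n+1\}$, put
\begin{equation}\label{weights}
\phi_V:=\eta^{-2k(n+1-k)}\,d_V.
\end{equation}
All these functions satisfy (i) and (ii), those with $k=0$ or $k=n+1$ being identically $1$. If $V\ne V'$ both have dimension $k$, then $V\cap V'$ and $V+V'$ have dimensions $k-j$ and $k+j$ for some $j\ge1$. Hence \eqref{submod} gives
\begin{equation}\label{strict}
\phi_{V\cap V'}\,\phi_{V+V'}\le\eta^{4j^2}\phi_V\,\phi_{V'}\le\eta^4\,\phi_V\,\phi_{V'}.
\end{equation}

By \emph{dyadic} intervals we mean $B$ and the intervals obtained from it by repeated bisection, each midpoint going to the right half. Two of them are either nested or disjoint. The parent of a dyadic interval $I\ne B$ is denoted by $\hat I$. Call a dyadic interval $J$ \emph{deep} if $\sup_J\phi_V<\eta$ for some $V$. Call a pair $(I,V)$, with $I\neq B$ dyadic, \emph{critical} if
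$$
\sup_I\phi_V<1\le\sup_{\hat I}\phi_V\qquad\text{and}\qquad\hat I\text{ is not deep}.
$$
In a critical pair $1\le\dim V\le n$.

\smallskip
\noindent\emph{Covering.} Let $x\in E$. Some rational line $V_0$ has $\phi_{V_0}(x)<\eta^{-2n}\eta^{2n+1}=\eta$, so by continuity $x$ lies in a deep interval. Let $J$ be the largest deep interval containing $x$, and choose $V$ with $\sup_J\phi_V<\eta$. Let $I$ be the largest dyadic interval containing $J$ such that $\sup_I\phi_V<1$. By (ii), $I\ne B$. Since $\hat I$ is larger than $J$, it is not deep. Thus $(I,V)$ is critical, and
$$
x\in I,\qquad\phi_V(x)<\eta\le\eta\sup_{\hat I}\phi_V.
$$
For a fixed pair $(I,V)$, condition (i) shows that such points $x$ form a set of measure at most $\kappa|\hat I|=2\kappa|I|$. Therefore
\begin{equation}\label{cover}
|E|\le2\kappa\sum_{(I,V)\text{ critical}}|I|.
\end{equation}

\smallskip
\noindent\emph{Disjointness.} Let $(I,V)$ and $(I',V')$ be distinct critical pairs with $\dim V=\dim V'$. We claim that $I\cap I'=\emptyset$. If not, we may assume that $I\subset I'$. If $V=V'$, then $\hat I\subset I'$, which contradicts $\sup_{I'}\phi_V<1\le\sup_{\hat I}\phi_V$. So $V\ne V'$. Both $\phi_V$ and $\phi_{V'}$ are less than $1$ on $I$, and \eqref{strict} shows that at every point of $I$
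$$
\phi_{V\cap V'}<\eta^2\qquad\text{or}\qquad\phi_{V+V'}<\eta^2.
$$
As $\hat I$ is not deep, each of these two functions has supremum at least $\eta$ on $\hat I$. By (i), each inequality holds on a subset of $\hat I$ of measure at most $\kappa|\hat I|$. Hence $|I|\le2\kappa|\hat I|=4\kappa|I|$, which is false. This proves the claim.

\smallskip
It follows that each of the $n$ possible dimensions of $V$ contributes at most $|B|$ to the sum in \eqref{cover}. So $|E|\le2\kappa n|B|=\frac14|B|$.
\end{proof}

To deduce Theorem~\ref{measure} we have to check the two hypotheses for the matrix \eqref{h}.

\begin{proposition}\label{prop}
Let $\vv f$ be $l$-non-degenerate at $x_0$, let $h$ be given by \eqref{h}, and put
\begin{equation}\label{eta}
\eta:=2^{-n-1}(1+32nl)^{-2l}.
\end{equation}
There is a compact interval $\cU$ centred at $x_0$, on which $\vv f$ is $C^l$, and for each interval $B\subset\cU$ there is $X_B>0$, such that for every rational subspace $V$ with $1\le\dim V\le n$
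\begin{itemize}
\item[{\rm(i)}] $d_V$ is $\eta$-good on $\cU$ for all $X,Y>0$, and
\item[{\rm(ii)}] $\sup_Bd_V\ge1$ for all $X\ge X_B$ and $0<Y\le1$.
\end{itemize}
\end{proposition}

\section{Non-degenerate maps and good functions}\label{sec:good}

Let $\vv f$ be $l$-non-degenerate at $x_0$. For $\vv u\in\R^{n+1}$ write
$$
F_{\vv u}(x):=u_0+u_1x+u_2f_1(x)+\dots+u_nf_{n-1}(x).
$$
Let $\cF$ be the vector space of these functions, and let $W(F,G):=FG'-F'G$. The vectors $(1,\vv f(x_0))$ and $(0,\vv f^{(j)}(x_0))$, $1\le j\le l$, span $\R^{n+1}$. By continuity there are $c>0$ and a compact interval $\cU_0$ centred at $x_0$, on which $\vv f$ is $C^l$, such that
\begin{equation}\label{jet}
\max_{0\le j\le l}|F_{\vv u}^{(j)}(x)|\ge c\,\|\vv u\|\qquad(x\in\cU_0,\ \vv u\in\R^{n+1}).
\end{equation}

\begin{lemma}\label{lemgood}
Let $\sigma:=\frac12(1+32nl)^{-2l}$. There is a compact interval $\cU\subset\cU_0$ centred at $x_0$ on which $F$ and $W(F,G)$ are $\sigma$-good for all $F,G\in\cF$.
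\end{lemma}

\begin{proof}
Suppose not. Then there are intervals $J_i=[x_i,x_i+r_i]\subset\cU_0$ with $x_i\to x_0$ and $1\ge r_i\to0$, and functions $w_i$ for which the inequality in \eqref{good}, with $\sigma$ in place of $\eta$, fails on $J_i$. In particular $w_i$ does not vanish identically on $J_i$. We pass to subsequences freely, so we may assume that either $w_i=F_i$ for all $i$ or $w_i=W(F_i,G_i)$ for all $i$, where $F_i,G_i\in\cF$. A tilde will denote rescaling from $J_i$ to $[0,1]$, so that $\tilde F_i(s)=F_i(x_i+r_is)$.

We are free to multiply $w_i$ by a non-zero constant, and this is the only effect on $W(F_i,G_i)$ of changing the basis of the span of $F_i$ and $G_i$. Hence we may assume that $\tilde F_i$ has norm $1$ in $L^2[0,1]$ and, in the second case, that $\tilde F_i$ and $\tilde G_i$ are orthonormal.

Write $F_i=F_{\vv u_i}$, and let $P_i$ be the Taylor polynomial of $\tilde F_i$ of order $l$ at $0$. By \eqref{jet}, some coefficient of $P_i$ is at least $c\,r_i^l\|\vv u_i\|/l!$ in absolute value. On the other hand, the continuity of $\vv f^{(l)}$ gives
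$$
(\tilde F_i-P_i)^{(l)}(s)=r_i^l\big(F_i^{(l)}(x_i+r_is)-F_i^{(l)}(x_i)\big)=o\big(r_i^l\|\vv u_i\|\big)
$$
uniformly on $[0,1]$. Integrating, and using the equivalence of norms on polynomials of degree at most $l$, we obtain
$$
\|\tilde F_i-P_i\|_{C^1[0,1]}=o\big(\|P_i\|_{L^2[0,1]}\big).
$$
Thus $\|P_i\|_{L^2[0,1]}\to1$, and along a subsequence $\tilde F_i$ converges in $C^1[0,1]$ to a polynomial $P\ne0$ of degree at most $l$. In the second case $\tilde G_i$ likewise converges to such a polynomial $P^*$. Being orthonormal, $P$ and $P^*$ are not proportional, so $W(P,P^*)=P^2(P^*/P)'\ne0$. Note also that $W(\tilde F_i,\tilde G_i)=r_i\tilde w_i$. In both cases, then, constant multiples of the $\tilde w_i$ converge uniformly to a polynomial $p\ne0$ of degree at most $2l$.

Let $Z$ be the set of $s\in[0,1]$ within $1/(32nl)$ of a complex root of $p$. Then $|Z|\le 4l/(32nl)=\kappa$. For $s\in[0,1]\setminus Z$, $t\in[0,1]$ and any root $z$,
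$$
|t-z|\le|s-z|+1\le(1+32nl)|s-z|.
$$
Taking the product over the roots gives $|p(s)|\ge2\sigma\sup_{[0,1]}|p|$. So for large $i$ we have $|\tilde w_i|\ge\sigma\sup_{[0,1]}|\tilde w_i|$ on $[0,1]\setminus Z$, contrary to the choice of $w_i$ and $J_i$.
\end{proof}

\begin{lemma}\label{lemsup}
For each interval $B\subset\cU_0$ there is $c_B\in(0,1]$ such that for all $\vv u,\vv v\in\R^{n+1}$
$$
\sup_B|F_{\vv u}|\ge c_B\|\vv u\|\qquad\text{and}\qquad\sup_B|W(F_{\vv u},F_{\vv v})|\ge c_B\|\vv u\we\vv v\|.
$$
\end{lemma}

\begin{proof}
Since $W$ is bilinear and alternating, we may assume that $\vv u,\vv v$ are orthonormal. Such pairs form a compact set on which both suprema are continuous, so it is enough to show that neither is zero. By \eqref{jet}, no $F_{\vv w}$ with $\vv w\ne\vv0$ vanishes on a subinterval of $\cU_0$. This deals with the first supremum. If the second were zero, then $F_{\vv v}/F_{\vv u}$ would equal a constant $t$ on some interval where $F_{\vv u}\ne0$. Then $F_{\vv v-t\vv u}$ would vanish there, which is again impossible.
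\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

Take $\cU$ from Lemma~\ref{lemgood}. Let $V$ be a rational subspace of dimension $k$, where $1\le k\le n$, and let $\Gamma$ be a matrix whose columns form an integer basis of $V$. Then $d_V(x)$ is the Euclidean norm of the vector of $k\times k$ minors of $h(x)\Gamma$. Up to sign, these minors do not depend on the basis chosen. By \eqref{h},
$$
h(x)\vv u=\big(XF_{\vv u}(x),\ (XY^{n-1})^{-1}F_{\vv u}'(x),\ Yu_2,\dots,Yu_n\big)^{t}.
$$

Consider the minor with rows $T\cup S$, where $T\subset\{0,1\}$ and $S\subset\{2,\dots,n\}$. It is zero if the linear forms $u_j$, $j\in S$, are dependent on $V$. If they are independent, their common kernel in $V$ is a rational subspace of dimension $k-\#S=\#T$. Choose $\Gamma$ so that its first $\#T$ columns, say $\vv u$ or $\vv u,\vv v$, are an integer basis of this kernel. The minor is then the determinant of a block triangular matrix, and equals a non-zero integer times
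\begin{equation}\label{minors}
\begin{cases}
Y^k&\text{if }T=\emptyset,\\
XY^{k-1}F_{\vv u}&\text{if }T=\{0\},\\
X^{-1}Y^{k-n}F_{\vv u}'&\text{if }T=\{1\},\\
Y^{k-n-1}W(F_{\vv u},F_{\vv v})&\text{if }T=\{0,1\}.
\end{cases}
\end{equation}

\smallskip
\noindent\emph{Part }(i). Since $1\in\cF$ and $F_{\vv u}'=W(1,F_{\vv u})$, Lemma~\ref{lemgood} shows that every minor is $\sigma$-good on $\cU$. Given an interval $J\subset\cU$, let $w$ be a minor for which $\sup_J|w|$ is largest. There are at most $2^n$ minors, so $\sup_Jd_V\le2^n\sup_J|w|$. Also $|w|\le d_V$ and $\eta=2^{-n}\sigma$. Hence $d_V(x)<\eta\sup_Jd_V$ implies $|w(x)|<\sigma\sup_J|w|$, and $d_V$ is $\eta$-good on $\cU$.

\smallskip
\noindent\emph{Part }(ii). Let $X\ge X_B:=c_B^{-n}$ and $Y\le1$. The forms $u_2,\dots,u_n$ have rank at least $k-2$ on $V$.

If the rank is exactly $k-2$, then $V$ contains $\vv e_0$ and $\vv e_1$. Choosing $k-2$ independent forms, we get a minor of the last type in \eqref{minors} with $\vv u=\vv e_0$ and $\vv v=\vv e_1$. As $W(1,x)=1$, this gives $d_V\ge Y^{k-n-1}\ge1$.

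Otherwise we can choose $k-1$ independent forms, and also $k-2$ of them if $k\ge2$. So there is a minor of the second type and, if $k\ge2$, one of the last type. Non-zero integer vectors and multivectors have norm at least $1$. Hence Lemma~\ref{lemsup} gives $\sup_Bd_V\ge c_BX\ge1$ when $k=1$, while for $2\le k\le n$ it gives
$$
\sup_Bd_V\ge c_B\max\{XY^{k-1},Y^{k-n-1}\}\ge c_B\max\{XY^{n-1},Y^{-1}\}\ge c_BX^{1/n}\ge1.
$$
This proves the proposition.\qed

\section{Proof of Theorem~\ref{measure}}

Take $\cU$, $\eta$ and $X_B$ from Proposition~\ref{prop}, and set $\ve:=\eta^{2n+1}$. By \eqref{eta}, $\ve$ depends only on $n$ and $l$. If $X\ge X_B$ and $0<Y\le1$, the proposition says that the map \eqref{h} satisfies the hypotheses of Theorem~\ref{nd} on the closure of $B$. The conclusion of that theorem is the required estimate. This proves Theorem~\ref{measure}, and with it Theorem~\ref{main}.\qed

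\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. 187 (2012), 37--59.

\bibitem{Ber} V. Beresnevich, \emph{Rational points near manifolds and metric Diophantine approximation}, Ann. of Math. (2) 175 (2012), 187--235.

\bibitem{BD} V. Beresnevich and S. Datta, \emph{Rational points near manifolds and Khintchine theorem}, arXiv:2505.01227.

\bibitem{BD2} V. Beresnevich and S. Datta, \emph{How close can rational points get to a manifold?}, arXiv:2610.06422.

\bibitem{BDY} V. Beresnevich, S. Datta and L. Yang, \emph{Weighted Diophantine approximation on manifolds}, arXiv:2602.11045.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Diophantine approximation on planar curves and the distribution of rational points}, with an appendix by R.~C. Vaughan, Ann. of Math. (2) 166 (2007), 367--426.

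\bibitem{BVV} V. Beresnevich, R.~C. Vaughan and S. Velani, \emph{Inhomogeneous Diophantine approximation on planar curves}, Math. Ann. 349 (2011), 929--942.

\bibitem{BVVZ} V. Beresnevich, R.~C. Vaughan, S. Velani and E. Zorin, \emph{Diophantine approximation on curves and the distribution of rational points: contributions to the divergence theory}, Adv. Math. 388 (2021), 107861. Numbering refers to the September 2018 version, arXiv:1809.06159.

\bibitem{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023), 1--30.

\bibitem{BZ} V. Beresnevich and E. Zorin, \emph{Explicit bounds for rational points near planar curves and metric Diophantine approximation}, Adv. Math. 225 (2010), 3064--3087.

\bibitem{BKM} V. Bernik, D. Kleinbock and G.~A. Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Internat. Math. Res. Notices 2001, no.~9, 453--486.

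\bibitem{Cas} J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{EMM} A. Eskin, G.~A. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) 147 (1998), 93--141.

\bibitem{KM} D. Kleinbock and G.~A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) 148 (1998), 339--360.

\bibitem{dS} N. de Saxc\'e, \emph{Non-divergence in the space of lattices}, Groups Geom. Dyn. 17 (2023), 993--1003.

\bibitem{SST} D. Schindler, R. Srivastava and N. Technau, \emph{Rational points near manifolds, homogeneous dynamics, and oscillatory integrals}, arXiv:2310.03867.

\end{thebibliography}

\end{document}
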